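\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\nar}{\mathrm{nar}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Mbar}{\overline{M}}

\title[Mixed Frobenius Structure and Non-compact Varieties]{Mixed Frobenius Structure and Quantum Cohomology of Non-compact Varieties}
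\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Konishi and Minabe constructed a mixed Frobenius structure (MFS) on the quantum cohomology of the total space of a concave vector bundle, using the circle action on the fibers. We give a construction which needs neither a vector bundle nor a group action. It yields a MFS on the even weight part of the quantum cohomology of every smooth variety which is projective over an affine variety, and of a larger class of varieties which includes all concave bundles. Over an affine base the filtration is the perverse filtration, and the metrics satisfy the Hodge--Riemann relations. We show by examples that the restriction on the weights cannot be removed, and that a variety whose quantum product is well defined need not have any MFS.
\end{abstract}
\maketitle

\section{Introduction}
This paper asks which non-compact varieties have a mixed Frobenius structure on their quantum cohomology.

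\subsection{A mixed Frobenius structure}
The quantum cohomology of a smooth projective variety is a formal Frobenius manifold, whose metric is the Poincar\'e pairing. For a non-compact smooth variety $Y$, the quantum product still makes sense if the evaluation maps are proper, but the pairing is lost. Konishi and Minabe \cite{KM1,KM2} proposed a substitute, the mixed Frobenius structure (MFS). It has a flat increasing filtration $I_\bullet$ by ideals, and on each $I_k/I_{k-1}$ an invariant metric $g_k$, which is homogeneous of a degree $D_k$ called the charge (Definition \ref{def:MFS}).

Their main theorem \cite[Theorem 6.4]{KM2} gives a formal MFS of charges $\dim Y-k$ when $Y$ is the total space of a concave vector bundle on a smooth projective variety. The filtration and the metrics are read off from the poles of the equivariant Poincar\'e pairing for the circle action on the fibers.

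Shamoto \cite{Shamoto} later constructed MFS's from variations of mixed Hodge structure, with an application to the local B-model. For general $Y$, Shoemaker \cite{Shoemaker}, following \cite{IMM}, showed that the image of $H^*_c(Y)\to H^*(Y)$, the \emph{narrow cohomology}, is an ideal with an invariant metric. This supplies one step of a filtration. Ritter and \v{Z}ivanovi\'c \cite{RZ} constructed filtrations of quantum cohomology by ideals from the Floer theory of a $\C^*$-action.

\subsection{MFS from a proper morphism}
Let $Y$ be a smooth variety of dimension $n$. We consider the subspaces
\begin{equation}\label{eq:three}
H^{\even}_{\pure}\ \subset\ H^{+}\ \subset\ H^{\even}=H^{\even}(Y,\C).
\end{equation}
Here $H^{\even}_{\pure}$ consists of the classes whose weight equals their degree, and $H^+$ of the classes of even weight (\S\ref{sec:GW}). The three spaces coincide if the cohomology of $Y$ is pure, as it is for a vector bundle on a projective variety.

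We call a proper morphism $f:Y\to B$ \emph{admissible} if the genus zero stable maps of any fixed degree which are not contracted by $f$ form a compact family. Every proper morphism to an affine variety is admissible. So is the identity map of the total space of a concave bundle.

Our main result (Theorem \ref{thm:main}) is the following. \emph{If $Y$ has an admissible morphism, then the quantum products on $H^+$ and on $H^{\even}_{\pure}$ underlie formal MFS's.} On the whole of $H^{\even}$ the same holds with one change: the forms $g_k$ are skew-symmetric on the classes of odd weight. If $f$ contracts all rational curves, then $I_\bullet$ is the perverse filtration of $f$ and the charges are $n-k$. The theorem applies, for instance, to all projective resolutions of affine varieties and to all smooth total spaces of projective families over an affine base.

For a proper morphism $f:Y\to\A^N$, the MFS on $H^{\even}_{\pure}$ is defined over $\Q$ and is explicit (Theorem \ref{thm:affine}). If $Y_k$ is the preimage of a general affine subspace of codimension $k$, then
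\[
I_k=\{x\mid x|_{Y_{k+1}}=0\},\qquad g_k(x,y)=\int_{Y_k}x\cup y ,
\]
and $g_k$ satisfies the Hodge--Riemann relations. For a vector bundle with semiample dual, these are the filtration and the metrics of \cite{KM2}, up to positive constants (Theorem \ref{thm:local}). In that case the structure of \cite{KM2} is thus of Hodge-theoretic origin and is polarized.

The proof rests on the decomposition theorem and on results of de Cataldo and Migliorini \cite{dCM1,dCM2}. We regard quantum corrections as correspondences over $B$, as in \cite{BMO}, and let them act on perverse cohomology sheaves, as in \cite[Ch.\,8]{CG}. We then show that they generate, together with the Lefschetz operators, an algebra with a positive involution. This produces the metrics. The idea that hard Lefschetz governs the poles of an equivariant pairing is familiar from Jantzen-type filtrations \cite{Soergel,Williamson}, and Theorem \ref{thm:local} is in that spirit.

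\subsection{Varieties without a MFS}
One would like a MFS to exist whenever the quantum product is defined. This is false, for two different reasons. There is a variety, projective over $\C^*$, with no MFS on $H^{\even}$ (Theorem \ref{thm:odd}). Also, for each space in \eqref{eq:three} there is a variety with proper evaluation maps which has no MFS on that space, even if the forms $g_k$ are allowed to be non-symmetric (Theorem \ref{thm:chain}).

\subsection{Conventions}
(1) Varieties are quasi-projective over $\C$. Cohomology has real coefficients unless stated otherwise. We put $|x|=d/2$ for $x\in H^d$.
\\
(2) Tate twists are omitted.
\\
(3) A metric is a nondegenerate symmetric bilinear form. An operator $a$ is self-adjoint for a bilinear form $g$ if $g(ax,y)=g(x,ay)$.

\section{Polarized Lefschetz module}\label{sec:lefschetz}
\subsection{Polarizations}
Let $U\subset\C^*$ be the unit circle. Let $\eta,h,\Lambda$ be the standard basis of $\mathfrak{sl}_2$, so that $[h,\eta]=2\eta$, $[h,\Lambda]=-2\Lambda$ and $[\eta,\Lambda]=h$. A \emph{Lefschetz module of center} $c\in\Z$ is a finite-dimensional real vector space $V$ with commuting actions of $\mathfrak{sl}_2$ and $U$. We write $V^d$ for the eigenspace of $h$ with eigenvalue $d-c$. In our applications $V^d$ is a Hodge structure, and $u\in U$ acts on its $(p,q)$-part by $u^{p-q}$.

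Let $C$ be the action of $\sqrt{-1}\in U$, let $\sigma$ act on $V^d$ by $(-1)^{d(d+1)/2}$, and put
\[
w=\exp\Big(\frac{\pi}{2}(\eta-\Lambda)\Big),\qquad J=wC\sigma .
\]
We have $wV^d=V^{2c-d}$, $w^2=(-1)^h$ and $w^{-1}\eta w=-\Lambda$. An operator of degree $2m$ commutes with $\sigma$ up to the sign $(-1)^m$. It follows that
\begin{equation}\label{eq:J}
J^2=C^2,\qquad J^{-1}\eta J=\Lambda .
\end{equation}

\begin{definition}
A \emph{polarization} of $V$ is a $U$-invariant bilinear form $g$ such that $\eta$ is self-adjoint, $g(V^d,V^{d'})=0$ unless $d+d'=2c$, and $\langle x,y\rangle:=g(x,Jy)$ is symmetric and positive definite.
\end{definition}

On the cohomology of a projective manifold, $J$ is the Hodge star operator, and the Hodge--Riemann relations say that the Poincar\'e pairing is a polarization. The notion does not change if $\eta$ is multiplied by a positive number and $\Lambda$ by its inverse.

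\begin{lemma}\label{lem:sym}
A polarization $g$ restricts to a polarization, and hence to a nondegenerate form, on every submodule. It satisfies $g(y,x)=g(x,C^2y)$.
\end{lemma}
\begin{proof}
Submodules are stable under $J$, which gives the first claim. By eq.\eqref{eq:J}, the adjoint of $\eta$ for $\langle\,,\rangle$ is $\Lambda$. So $h$ is symmetric and $\eta-\Lambda$ is skew. Therefore $\sigma$, $w$ and $J$ are isometries, and
\[
g(y,x)=\langle J^{-1}x,y\rangle=\langle x,Jy\rangle=g(x,C^2y). \qedhere
\]
\end{proof}

\subsection{Transfer of polarizations}
Let $\cB$ be a finite-dimensional real algebra with unit. Suppose that it is generated by an $\mathfrak{sl}_2$-triple $(\eta,h,\Lambda)$ and the image of a linear map $\theta:\mathcal{S}\to\cB$, where $\mathcal S$ is a representation of $U$. Suppose also that $\theta(\mathcal S)$ is spanned by eigenvectors of $\mathrm{ad}\,h$ with even eigenvalues. A \emph{compatible module} is a $\cB$-module which is a Lefschetz module for this triple, and on which $u\theta(s)u^{-1}=\theta(us)$ for $u\in U$, $s\in\mathcal S$. A polarization of it is \emph{invariant} if all $\theta(s)$ are self-adjoint.

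\begin{proposition}\label{prop:transfer}
Suppose that there are finitely many compatible modules $N_k$ with invariant polarizations such that $N=\bigoplus_k N_k$ is a faithful $\cB$-module. Then every compatible module has an invariant polarization.
\end{proposition}
\begin{proof}
On $N_k$ the operator $\eta$ is self-adjoint and $h$ is skew-adjoint. So the adjoint of $\Lambda$ completes $(\eta,h)$ to an $\mathfrak{sl}_2$-triple, and it must be $\Lambda$. Hence the adjoint of a word in $\eta$, $\Lambda$ and the $\theta(s)$ is the reversed word. Since $N$ is faithful, reversal defines an anti-involution $a\mapsto a^\dagger$ of $\cB$.

In the same way, conjugation by $U$ on $N$ defines an action of $U$ on $\cB$, and every compatible module is equivariant for it. The algebra $\cB$ is spanned by elements of even degree, and $w\in\cB$. So there is an automorphism $\iota$ of $\cB$ such that $J^{-1}aJ=\iota(a)$ on every compatible module.

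Put $a^*=\iota(a^\dagger)$. This is the adjoint of $a$ for the positive definite form $\langle\,,\rangle$ on $N$. Therefore $N$ is completely reducible, $\cB$ is semisimple, and every simple $\cB$-module occurs in $N$. It follows that any compatible module $V$ has an inner product with $\langle ax,y\rangle=\langle x,a^*y\rangle$. The group $U$ acts on $N$ by isometries, so its action on $\cB$ commutes with $*$. By averaging, we may thus assume that the inner product on $V$ is $U$-invariant.

Define $g(x,y)=\langle x,J^{-1}y\rangle$ on $V$. Then
\[
g(ax,y)=\langle x,J^{-1}a^\dagger y\rangle=g(x,a^\dagger y).
\]
So $\eta$ and the $\theta(s)$ are self-adjoint, and $h^\dagger=-h$ gives the condition on degrees. Thus $g$ is an invariant polarization.
\end{proof}

\section{Perverse filtration}\label{sec:perverse}
\subsection{Notations}
Let $Y$ be a smooth variety of pure dimension $n$, let $\eta$ be an ample class on $Y$, and let $f:Y\to B$ be a proper morphism. We put
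\[
\cK=Rf_*\R_Y[n],\quad \cP^i={}^p\mathcal H^i(\cK),\quad \cP=\bigoplus_i\cP^i,\quad \cE=\mathrm{End}(\cP).
\]
Let $F_k\subset H^*(Y)$ be the graded subspace whose part of degree $d$ is the image of $H^{d-n}(B,{}^p\tau_{\le d-n+k}\cK)$. We call $F_\bullet$ the \emph{perverse filtration} and write $\gr_k=F_k/F_{k-1}$. We use the following known results.

\smallskip\noindent
(P1) \cite{BBD}, \cite[\S\S2.1, 2.3]{dCM1}. We have $\cK\cong\bigoplus\cP^i[-i]$, the perverse sheaf $\cP$ is semisimple, and $\eta^i:\cP^{-i}\to\cP^i$ is an isomorphism for $i\ge0$.

Hence $\eta$ is part of an $\mathfrak{sl}_2$-triple in $\cE$, where $h=i$ on $\cP^i$. A choice of the decomposition gives
\begin{equation}\label{eq:dec}
H^*(Y)=\bigoplus_jH^j(B,\cP),\qquad F_k=\bigoplus_{j\ge-k}H^j(B,\cP),
\end{equation}
and similarly with compact supports. The identification $\gr_k=H^{-k}(B,\cP)$ is canonical. It makes $\gr_k$ an $\cE$-module, and $h$ acts on its part of degree $d$ by $d-(n-k)$.

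\smallskip\noindent
(P2) (Saito; see \cite{dCM2}.) Each $F_k$ is a mixed Hodge substructure.

\smallskip\noindent
(P3) \cite[\S\S4.1, 5.1]{dCM2}. On an affine variety, a perverse sheaf has $H^j=0$ for $j>0$ and $H^j_c=0$ for $j<0$. Let $B=\A^N$, let $A_0\supset A_1\supset\cdots$ be a general flag of affine subspaces with $\mathrm{codim}\,A_k=k$, and put $Y_k=f^{-1}(A_k)$. Then $F_{-1}=0$, and $F_k$ is the kernel of $H^*(Y)\to H^*(Y_{k+1})$.

Here $Y_k$ is smooth of dimension $n-k$ or empty. By transversality, the perverse sheaves attached to $Y_k\to A_k$ are $\cP^i|_{A_k}[-k]$.

\smallskip\noindent
(P4) \cite[\S2.1]{dCM1}. Let $B=\PP^N$ and $L=f^*c_1(\cO(1))$. Then $L$ maps the summand $H^j(B,\cP)$ of eq.\eqref{eq:dec} to $H^{j+2}(B,\cP)$, and $L^j:H^{-j}(B,\cP)\to H^j(B,\cP)$ is an isomorphism for $j\geq0$. The Poincar\'e pairing vanishes on $F_k\times F_l$ for $k+l<0$, and it pairs $\gr_k$ and $\gr_{-k}$ perfectly. On the kernel of $L:\gr_0\to\gr_{-2}$ it is a polarization.\footnote{The signs in \cite{dCM1} are the classical ones, as one can check directly. Split $F_\bullet$ by Hodge substructures, and rescale the summand lifting $\gr_k$ by $t^{k/2}$. As $t\to\infty$, the ample class $\eta+tL$ and the Poincar\'e pairing converge to $\eta+L$ and the induced pairing on $\bigoplus\gr_k$. The limit satisfies hard Lefschetz and is nondegenerate, so it is polarized by continuity. The kernel of $L$ in $\gr_0$ is a submodule.}

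\subsection{Narrow cohomology}
Let $H_{\nar}(Y)$ be the image of $H^*_c(Y)\to H^*(Y)$. By Poincar\'e duality it has a nondegenerate pairing $\int_Yx\cup y$, computed by lifting $x$ to $H^*_c(Y)$. Let $H_{\pure}(Y)=\bigoplus_dW_dH^d(Y)$. This is the image of the cohomology of any smooth compactification, and it contains $H_{\nar}(Y)$.

\begin{lemma}\label{lem:narrow}
Let $B=\A^N$. Then $H_{\nar}(Y)=F_0\cap H_{\pure}(Y)$. This space is an $\cE$-submodule of $F_0=\gr_0$, and its pairing is a polarization of center $n$.
\end{lemma}
\begin{proof}
By resolving a closure of the graph of $f$, we find a smooth projective $\bar Y\supset Y$ and an extension $\bar f:\bar Y\to\PP^N$, such that a positive multiple of $\eta$ extends to an ample class. As $f$ is proper, $Y=\bar f^{-1}(\A^N)$. Choose a decomposition for $\bar f$ and restrict it to $\A^N$. Then the maps
\[
H^*_c(Y)\xrightarrow{\ \epsilon\ }H^*(\bar Y)\xrightarrow{\ \rho\ }H^*(Y)
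\]
preserve the index $j$ in eq.\eqref{eq:dec}. By (P3), the composite vanishes on all summands with $j\neq0$. So $H_{\nar}(Y)$ is the image of $H^0_c(\A^N,\cP)\to H^0(\A^N,\cP)$, which is an $\cE$-submodule.

Let $V=\gr_0H^*(\bar Y)$, and let $V'\subset V$ be the image of $H^0_c(\A^N,\cP)$. We have $\rho(V')=H_{\nar}(Y)$ and $\rho(V)=F_0\cap H_{\pure}(Y)$. The space $V'$ is stable under $\mathfrak{sl}_2$. It is a Hodge substructure, since it is the image in $\gr_0$ of $\epsilon(H^*_c(Y))\subset F_0$. It is killed by $L$, since $L|_Y=0$. By (P4) and Lemma \ref{lem:sym}, the Poincar\'e pairing polarizes $V'$, and $V=V'\oplus V'^{\perp}$.

The formula $\int_{\bar Y}\epsilon(x)\cup y=\int_Yx\cup\rho(y)$ shows that $V'^\perp$ is the kernel of $\rho$ on $V$, and that $\rho$ is an isometry on $V'$. Both claims follow.
\end{proof}

\subsection{A faithful module}\label{sec:faithful}
Let $B$ be arbitrary. Choose an affine open subset of $B$ which meets the supports of all simple summands of $\cP$, and embed it in $\A^N$ as a closed subvariety. We define $A_k$ and $Y_k$ as in (P3) for the restriction of $f$ over this open set. By Lemma \ref{lem:narrow} applied to $Y_k\to A_k$, the space
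\[
N_k:=H_{\nar}(Y_k)
\]
is an $\cE$-module and a polarized Lefschetz module of center $n-k$.

\begin{lemma}\label{lem:faithful}
The $\cE$-module $\bigoplus_kN_k$ is faithful.
\end{lemma}
\begin{proof}
Let $0\ne a\in\cE$. Since $\cP$ is semisimple, $a$ maps some simple summand $\mathcal Q$ isomorphically onto a direct summand of $\cP$. Let $k$ be the dimension of the support of $\mathcal Q$. Then $\mathcal Q|_{A_k}[-k]$ is a nonzero sheaf supported on finitely many points. Its $H^0$ equals its $H^0_c$, so it is a nonzero subspace of $N_k$, and $a$ is injective on it.
\end{proof}

The last lemma of this section is needed only in \S\ref{sec:local}.

\begin{lemma}\label{lem:kernel}
Let $B=\PP^N$, and let $Y_k$ be the preimage of a general linear subspace of codimension $k$. If $x\in H^*(Y)$ satisfies $L^kx=0$, then $x|_{Y_k}=0$.
\end{lemma}
\begin{proof}
By induction it suffices to treat $k=1$. By (P4) we may assume that $x\in H^j(\PP^N,\cP)$ with $j\ge0$. Let $i$ be the inclusion of the general hyperplane. Then $Lx$ is the image of $x|_{Y_1}$ under the Gysin map
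\[
H^j(\PP^{N-1},i^*\cP)=H^{j+2}(\PP^{N-1},i^!\cP)\longrightarrow H^{j+2}(\PP^N,\cP).
\]
The kernel of this map is a quotient of $H^{j+1}(\A^N,\cP)$, which is zero by (P3).
\end{proof}

\section{Formal mixed Frobenius structure}\label{sec:formal}
\subsection{Gromov--Witten operators}\label{sec:GW}
Let $Y$ be a smooth connected variety of dimension $n$. Choose classes $\phi_1,\dots,\phi_p$ of ample line bundles which form a basis of the span of the divisor classes in $H^2(Y,\Q)$. The \emph{degree} $\beta\in\Z^p_{\geq0}$ of a stable map is the list of its intersection numbers with the $\phi_i$. Let $\Mbar_{0,m}(Y,\beta)$ be the stack of genus zero stable maps of degree $\beta$ with $m$ marked points.

Assume that all the evaluation maps $ev_i:\Mbar_{0,m}(Y,\beta)\to Y$ are proper. For classes $\gamma_1,\dots,\gamma_m$ of even degree, where $m\geq1$ if $\beta=0$, we define the \emph{Gromov--Witten operator}
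\begin{equation}\label{eq:Theta}
\begin{gathered}
\Theta_\beta(\gamma_1,\dots,\gamma_m)\,x=ev_{2*}(ev_1^*x\cap z),\\
z=\prod_{i=1}^m ev_{i+2}^*\gamma_i\cap[\Mbar_{0,m+2}(Y,\beta)]^{\vir}.
\end{gathered}
\end{equation}
Here Borel--Moore homology is identified with $H^*(Y)$. The operator $\Theta_0(\gamma)$ is the cup product with $\gamma$.

The virtual class is algebraic. So eq.\eqref{eq:Theta} defines a morphism of mixed Hodge structures in the arguments $\gamma_1,\dots,\gamma_m,x$. For a graded mixed Hodge structure $V=\bigoplus V^d$, put
\[
V_{[e]}=\bigoplus_d\ \bigoplus_{p+q=d+e}I^{p,q}(V^d)\ \subset\ V\otimes\C ,
\]
where $I^{p,q}$ is Deligne's splitting. This splitting is compatible with morphisms and tensor products (see \cite[\S3.1]{PS}). For $V=H^*(Y)$, only $e\ge0$ occurs, and $V_{[0]}=H_{\pure}(Y)\otimes\C$. If $\gamma_i\in V_{[e_i]}$, then
\begin{equation}\label{eq:excess}
\Theta_\beta(\gamma_1,\dots,\gamma_m)\,V_{[e]}\subset V_{[e+e_1+\cdots+e_m]} .
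\end{equation}
We define the spaces in \eqref{eq:three} by
\[
H^{\even}_{\pure}=H^{\even}(Y)_{[0]},\qquad H^+=\bigoplus_{e\ \even}H^{\even}(Y)_{[e]}.
\]

\subsection{Quantum product and MFS}
Let $H$ be one of the three spaces in \eqref{eq:three}. It contains $1$ and the divisor classes. By eq.\eqref{eq:excess}, it is stable under the Gromov--Witten operators with insertions in $H$.

Complete $\phi_1,\dots,\phi_p$ to a homogeneous basis of $H$ by classes $\phi_\alpha$, one of which is $1$. Put $\tau=\sum_\alpha t_\alpha\phi_\alpha$ and $R=\C[[t,q_1,\dots,q_p]]$. As in \cite[\S6.1]{KM2}, the module $R\otimes H$ is identified with the logarithmic vector fields on $\mathrm{Spf}\,R$ by $\phi_\alpha\mapsto\partial/\partial t_\alpha$ and $\phi_i\mapsto q_i\,\partial/\partial q_i$. The quantum product and the Euler vector field are
\begin{equation}\label{eq:product}
\begin{gathered}
x\circ y=\sum_\beta\sum_{m\ge0}\frac{q^\beta}{m!}\,\Theta_\beta(x,\underbrace{\tau,\dots,\tau}_m)\,y,\\
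E=\sum_\alpha(1-|\phi_\alpha|)\,t_\alpha\frac{\partial}{\partial t_\alpha}+\sum_i\xi_i\,q_i\frac{\partial}{\partial q_i},
\end{gathered}
\end{equation}
where $c_1(Y)=\sum\xi_i\phi_i$. By the axioms of Gromov--Witten theory (see \cite{Shoemaker} for non-compact targets), the product is commutative and associative with unit $1$, and
\[
\nabla_x(y\circ z)=\nabla_y(x\circ z),\qquad [E,x\circ y]=[E,x]\circ y+x\circ[E,y]+x\circ y
\]
for $x,y,z\in H$, where $\nabla$ is the trivial connection. That is, $(\circ,E)$ is a formal Saito structure in the sense of \cite[\S5.2]{KM2}.

\begin{definition}[{\cite[\S5.2]{KM2}}]\label{def:MFS}
A \emph{formal MFS on $H$} consists of $(\circ,E)$, a finite increasing filtration $I_\bullet$ of $H$, and metrics $g_k$ on $I_k/I_{k-1}$, subject to the following conditions.\\
(i) $R\otimes I_k$ is an ideal, and every operator $x\circ$ is self-adjoint for $g_k$.\\
(ii) $[E,-]$ preserves $R\otimes I_k$, and there are numbers $D_k$, the \emph{charges}, with
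\[
Eg_k(x,y)-g_k([E,x],y)-g_k(x,[E,y])=(2-D_k)\,g_k(x,y).
\]
\end{definition}

\begin{lemma}\label{lem:criterion}
Condition {\rm(i)} holds if and only if every Gromov--Witten operator with insertions in $H$ preserves $I_\bullet$ and is self-adjoint for each $g_k$. Condition {\rm(ii)} holds if each $I_k$ is a graded subspace and $g_k(x,y)=0$ unless $|x|+|y|=D_k$.
\end{lemma}
\begin{proof}
By the divisor equation, the Taylor coefficients of the operators $x\circ$ for $x\in H$ span the same space as these Gromov--Witten operators. This gives the first claim. The second follows from $[E,x]=(|x|-1)x$ for homogeneous $x\in H$.
\end{proof}

In \cite{KM2} all coordinates on $H^2$ are exponentiated. Lemma \ref{lem:criterion} holds equally with that convention, so the difference plays no role.

\section{Quantum cohomology of a non-compact variety}\label{sec:main}
\subsection{Gromov--Witten operators and the perverse filtration}
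Let $Y$ be a smooth connected variety of dimension $n$, and let $f:Y\to B$ be a proper morphism. Whether a stable map is contracted by $f$ depends only on its degree $\beta$. If it is, we say that $\beta$ is \emph{contracted}.

\begin{definition}
The morphism $f$ is \emph{admissible} if $\Mbar_{0,0}(Y,\beta)$ is compact for every degree $\beta$ which is not contracted.
\end{definition}

From now on we assume that $f$ is admissible. For contracted $\beta$ the stack $\Mbar_{0,m}(Y,\beta)$ is proper over $B$. So $Y$ has proper evaluation maps. We keep the notations of \S\ref{sec:perverse}.

\begin{lemma}\label{lem:operator}
Let $\beta$ be contracted. Then $\Theta_\beta(\gamma_1,\dots,\gamma_m)$ preserves $F_\bullet$. It acts on all $\gr_k$ through one element $\theta=\theta_\beta(\gamma_1,\dots,\gamma_m)$ of $\cE$, which is of even degree and multilinear in the $\gamma_i$. On each $N_k$ the element $\theta$ is self-adjoint, and $(\gamma_1,\dots,\gamma_m,x)\mapsto\theta x$ is a morphism of mixed Hodge structures.
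\end{lemma}
\begin{proof}
Let $M$ be the coarse space of $\Mbar_{0,m+2}(Y,\beta)$, and put $\pi=f\circ ev_1=f\circ ev_2$. Let $\omega$ denote dualizing complexes. For homogeneous $\gamma_i$, the class $z$ of eq.\eqref{eq:Theta} has even dimension $l$, and the operator is induced by the morphism
\[
Rf_*\R_Y\xrightarrow{\ ev_1^*\ }R\pi_*\R_M\xrightarrow{\ \cap z\ }R\pi_*\omega_M[-l]\xrightarrow{\ ev_{2*}\ }Rf_*\omega_Y[-l].
\]
This is a morphism $\cK\to\cK[2n-l]$. It therefore preserves $F_\bullet$, and we let $\theta$ be the map it induces on perverse cohomology.

Now restrict to the affine open subset of \S\ref{sec:faithful}, and let $i:A_k\to\A^N$ be the inclusion. The Thom class gives a natural transformation $i^*\to i^![2k]$. It is an isomorphism on $Rf_*\omega_Y$ by transversality. Applying it to the last arrow above, we see that the restricted morphism acts on $H^*(Y_k)$ by $x\mapsto ev_{2*}(ev_1^*x\cap z_k)$. Here
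\[
z_k=\prod_j ev_{j+2}^*\gamma_j\cap i^![M]^{\vir}
\]
is the refined Gysin pull-back of $z$ to $\pi^{-1}(A_k)$. On $N_k\subset F_0H^*(Y_k)$ this action is that of $\theta$.

The class $i^![M]^{\vir}$ is algebraic, which gives the last claim. For $x,y\in N_k$, lifted to compactly supported classes, we have
\begin{equation}\label{eq:adjoint}
\int_{Y_k}\theta x\cup y=\int_{z_k}ev_1^*x\cup ev_2^*y=\int_{Y_k}x\cup\theta y,
\end{equation}
because $z_k$ is invariant under the exchange of the first two marked points.
\end{proof}

Let $\mathcal S$ be the direct sum of the spaces $H^{\even}_{\pure}(Y,\R)^{\otimes m}$ over all contracted $\beta$ and all $m$, with $m\geq1$ if $\beta=0$. Lemma \ref{lem:operator} gives a linear map $\theta:\mathcal S\to\cE$. Let $\cB\subset\cE$ be the subalgebra generated by its image and the $\mathfrak{sl}_2$-triple. We are in the setting of \S\ref{sec:lefschetz}. By Lemmas \ref{lem:narrow} and \ref{lem:operator}, the $N_k$ are compatible $\cB$-modules with invariant polarizations.

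\begin{proposition}\label{prop:forms}
Let $V$ be the even degree part of $\gr_kH^*(Y)$ or of $\gr_k(H^*(Y)/H_{\nar}(Y))$. All Gromov--Witten operators of contracted degree preserve each $V_{[e]}$. There is a nondegenerate form $g$ on $V_{[e]}$ for which they are self-adjoint, such that
\[
g(y,x)=(-1)^eg(x,y),\qquad g(x,y)=0\ \text{ unless }\ |x|+|y|=n-k .
\]
It is the complexification of a polarization of $\bigoplus_d\gr^W_{d+e}V^d$.
\end{proposition}
\begin{proof}
By eq.\eqref{eq:dec}, the space $\gr_k(H^*(Y)/H_{\nar}(Y))$ is the cokernel of $H^{-k}_c(B,\cP)\to H^{-k}(B,\cP)$. So in both cases $V$ is a module over the even part of $\cE$. By (P2) it carries a mixed Hodge structure.

Take insertions $\gamma_i\in H^{\even}(Y)_{[e_i]}$, and suppose that some $e_i$ is positive. Then $\theta_\beta(\gamma_1,\dots,\gamma_m)$ strictly raises the index $e$ on $N_k\otimes\C$. Since all $N_k$ are pure, it acts on them as zero. By Lemma \ref{lem:faithful} it is zero in $\cE\otimes\C$, and it acts as zero on $V\otimes\C$.

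It remains to consider pure insertions. These operators preserve $V_{[e]}$ by eq.\eqref{eq:excess}. The operator $\eta$ is a morphism of mixed Hodge structures on $V$. So is $\Lambda$, since it is determined by the Lefschetz decomposition. Hence $\bigoplus_d\gr^W_{d+e}V^d$ is a compatible $\cB$-module of center $n-k$, and its complexification is $V_{[e]}$. By Lemma \ref{lem:faithful} and Proposition \ref{prop:transfer}, it has an invariant polarization $g$. As $d$ is even, $C^2=(-1)^{e}$ on this module. The symmetry of $g$ follows from Lemma \ref{lem:sym}.
\end{proof}

\subsection{Formal mixed Frobenius structure from an admissible morphism}
\begin{theorem}\label{thm:main}
Let $Y$ be a smooth connected variety of dimension $n$ with an admissible morphism $f:Y\to B$. Let $H=H^+$ or $H=H^{\even}_{\pure}$. Then there is a formal MFS on $H$. More precisely:
\begin{enumerate}
\item If $f$ contracts all rational curves, for example if $B$ is affine, then there is one with $I_k=F_k\cap H$ and charges $D_k=n-k$.
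\item In general, fix $k_0$ with $F_{k_0}=0$. There is one with $I_k=0$ for $k<k_0$ and $I_k=(H_{\nar}(Y)+F_k)\cap H$ for $k\geq k_0$. Its charges are $D_{k_0}=n$ and $D_k=n-k$ for $k>k_0$.
\item The same statements hold for $H=H^{\even}$, except that $g_k$ is the orthogonal sum of a symmetric form on the classes of even weight and a skew-symmetric form on the classes of odd weight.
\item If $H^{\even}_{\pure}$ has no nonzero class of type $(p,q)$ with $p-q\equiv2\pmod 4$, then {\rm(1)} and {\rm(2)} hold for $H=H^{\even}$ without change.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Lemma \ref{lem:criterion}. In case (1), all degrees of stable maps are contracted, and the filtration is preserved by Lemma \ref{lem:operator}. The quotient $I_k/I_{k-1}$ is the sum of the relevant spaces $V_{[e]}$ of Proposition \ref{prop:forms}. We let $g_k$ be the orthogonal sum of the forms given there.

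In case (2), all Gromov--Witten operators preserve $H_{\nar}(Y)$, because the evaluation maps are proper. They are self-adjoint for its pairing, by the computation \eqref{eq:adjoint} on $Y$ itself (cf.\ \cite{Shoemaker}). We take this pairing as $g_{k_0}$. If $\beta$ is not contracted, then $\Mbar_{0,m}(Y,\beta)$ is compact. So the operators of degree $\beta$ take values in $H_{\nar}(Y)$. They preserve $I_\bullet$ and act as zero on $I_k/I_{k-1}$ for $k>k_0$. On these quotients we again use Proposition \ref{prop:forms}.

The same argument, with all $e$ included, proves (3). Under the assumption of (4), $C$ acts trivially on $\mathcal S$, so it commutes with $\cB$. Then $g(x,Cy)$ is again a nondegenerate form for which all the operators are self-adjoint. It is symmetric by Lemma \ref{lem:sym}, and we use it in place of $g$ for odd $e$.
\end{proof}

Over an affine base, the metrics on the pure part are given by a formula.

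\begin{theorem}\label{thm:affine}
Let $Y$ be a smooth connected variety of dimension $n$, and let $f:Y\to\A^N$ be proper. Let $Y_k$ be as in {\rm(P3)}, and let $H=H^{\even}_{\pure}$. Put $I_k=0$ for $k<0$. For $k\geq0$ we have
\[
I_k:=\{x\in H\mid x|_{Y_{k+1}}=0\}=\{x\in H\mid x|_{Y_k}\text{ is narrow}\},
\]
and the formula
\[
g_k(x,y)=\int_{Y_k}x\cup y
\]
defines a polarization of $I_k/I_{k-1}$. These data form a formal MFS of charges $n-k$, defined over $\Q$. The filtration does not depend on $f$.
\end{theorem}
\begin{proof}
By (P3), $I_k=F_k\cap H$. The restriction to $Y_k$ maps $H^j(\A^N,\cP)$ to $H^{j+k}(A_k,\cP|_{A_k}[-k])$. By (P3) again, this map is injective for $j\le-k$ and zero for $j>-k$. Hence $x\in F_k$ if and only if $x|_{Y_k}\in F_0H^*(Y_k)$. For pure $x$, Lemma \ref{lem:narrow} shows that this means that $x|_{Y_k}$ is narrow.

Thus restriction embeds the real form of $I_k/I_{k-1}$ in $N_k$ as a compatible $\cB$-submodule. By Lemmas \ref{lem:sym} and \ref{lem:operator}, $g_k$ is an invariant polarization. It is symmetric because the degrees are even, and Lemma \ref{lem:criterion} applies. All the data are visibly rational.

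Finally, $f$ is the composite of $Y\to\mathrm{Spec}\,\Gamma(Y,\cO_Y)$ and a finite morphism. Direct image under a finite morphism is exact for the perverse $t$-structure, so $F_\bullet$ does not depend on $f$.
\end{proof}

\subsection{Local quantum cohomology}\label{sec:local}
Let $Y$ be the total space of a vector bundle $\cV$ of rank $r$ on a smooth projective variety $X$. The three spaces \eqref{eq:three} are all equal to $H=H^{\even}(X,\C)$.

If $\cV$ is concave, then nonconstant genus zero stable maps lie in the zero section, and the product \eqref{eq:product} is the product $\circ_{\cV}$ of \cite[\S6.3]{KM2}. The identity map of $Y$ is then admissible. So Theorem \ref{thm:main} contains the existence statement of \cite[Theorem 6.4]{KM2}.

We now compare the filtrations and the metrics. Put
\[
e(\lambda)=\lambda^r+c_1(\cV)\lambda^{r-1}+\cdots+c_r(\cV).
\]
Those of \cite[\S3]{KM2}, which we denote by $(I'_\bullet,g'_\bullet)$, are defined for any $\cV$ as follows. We have $I_k'=0$ for $k<0$. For $k\ge0$, the space $I'_k$ consists of the values $x=\bm x(0)$ of the polynomials $\bm x\in H[\lambda]$ such that $e(\lambda)$ divides $\lambda^k\bm x$. For two such polynomials,
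\[
g'_k(x,y)=\mathrm{Res}_{\lambda=0}\int_X\frac{\lambda^{k-1}\,\bm x\,\bm y}{e(\lambda)} .
\]
It is shown there that $g'_k$ is a metric on $I'_k/I'_{k-1}$.

Suppose that $\cV^\vee$ is semiample. This means that, for some $a>0$, there are sections $s_1,\dots,s_N$ of $\mathrm{Sym}^a\cV^\vee$ with no common zero on $Y\setminus X$. Ample bundles and globally generated bundles are semiample. The morphism $f=(s_1,\dots,s_N):Y\to\A^N$ is proper.

\begin{theorem}\label{thm:local}
For this $f$, the data of Theorem \ref{thm:affine} satisfy $I_k=I'_k$ and $g_k=a^kg'_k$. In particular, $I'_\bullet$ is the perverse filtration, and the metrics $g'_k$ are polarizations.
\end{theorem}
\begin{proof}
Let $\bar Y=\PP(\cV\oplus\cO)$ be the bundle of lines, let $D=\PP(\cV)$ be the divisor at infinity, and put $\xi=[D]$. The map $f$ extends to $\bar f:\bar Y\to\PP^N$, with $L=a\xi$. We have
\[
H^*(D)=H^*(X)[\xi]/(e(\xi)),\qquad \int_{\bar Y}\Phi(\xi)=\mathrm{Res}_{\lambda=0}\int_X\frac{\Phi(\lambda)}{\lambda\,e(\lambda)}
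\]
for $\Phi\in H[\lambda]$.

Let $x,y\in I'_k$ be the values at $0$ of $\bm x,\bm y$ as above. Then $\bm x(\xi)\in H^*(\bar Y)$ restricts to $x$ on $Y$, and $L^k\bm x(\xi)|_D=0$. Let $\bar Y_k$ be the preimage under $\bar f$ of the closure of $A_k$. By Lemma \ref{lem:kernel} applied to $D\to\PP^{N-1}$, the class $\bm x(\xi)$ vanishes on $D\cap\bar Y_k$. So its restriction to $\bar Y_k$ comes from $H^*_c(Y_k)$. Therefore $x\in I_k$, and
\[
g_k(x,y)=\int_{\bar Y_k}\bm x(\xi)\,\bm y(\xi)=a^k\int_{\bar Y}\xi^k\,\bm x(\xi)\,\bm y(\xi)=a^kg'_k(x,y).
\]
Since $g'_k$ is nondegenerate, the map $I'_k/I'_{k-1}\to I_k/I_{k-1}$ is injective for every $k$. On both sides the dimensions add up to $\dim H$. So these maps are bijective, and $I'_k=I_k$.
\end{proof}

\begin{remark}[on the choice of the MFS]
Outside the situation of Theorem \ref{thm:affine}, the metrics of Theorem \ref{thm:main} depend on choices. For a concave bundle whose dual is not semiample, we do not claim that its filtration agrees with $I'_\bullet$.
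\end{remark}

\section{Varieties without a mixed Frobenius structure}\label{sec:none}
The proofs in this section use only condition (i) of Definition \ref{def:MFS}. So they exclude all filtrations and all charges. Coefficients are complex.

\subsection{Classes of odd weight}
Let $X$ be the blow-up of $\PP^3$ along a smooth plane cubic. Then $\dim H^{\even}(X)=6$, and $H^{\mathrm{odd}}(X)=H^3(X)$ has dimension $2$.

\begin{theorem}\label{thm:odd}
The variety $Y=X\times X\times\C^*$ is projective over an affine variety, but there is no formal MFS on $H^{\even}(Y,\C)$.
\end{theorem}
\begin{proof}
Put $V_0=H^{\even}(X\times X)$ and $V_1=H^{\mathrm{odd}}(X\times X)$, of dimensions $40$ and $24$. Multiplying $V_1$ by a generator of $H^1(\C^*)$, we identify $H^{\even}(Y)$ with $V_0\oplus V_1$.

Let $\ell$ be the degree of a general line in $X$. The virtual dimension of $\Mbar_{0,2}(X,\ell)$ is $6$. Two general points are joined by exactly one stable map of degree $\ell$, and it is unobstructed. Hence $\Theta_\ell$ is the operator $\rho(x)=(\int_Xx)\cdot1$ on $H^*(X)$. It follows that $\rho\otimes1$ and $1\otimes\rho$ are Gromov--Witten operators of $Y$. Let $\mathcal A$ be the algebra generated by them and by the cup products with elements of $V_0$. It preserves $V_0$ and $V_1$.

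We claim that $\mathcal A$ maps onto $\mathrm{End}\,V_0$ and onto $\mathrm{End}\,V_1$. It suffices to show that $\mathcal A$ contains
\[
a_1\rho b_1\otimes a_2\rho b_2
\]
whenever $a=a_1\otimes a_2$ and $b=b_1\otimes b_2$ are homogeneous of the same parity, where classes act by cup product. If $a$ and $b$ are even, this is $\pm a(\rho\otimes\rho)b$. If they are odd, we may assume by symmetry that $a_1$ is odd and $a_2$ is even. Choose $u,v\in H^3(X)$ with $\int_Xu\cup v=1$, so that $\rho uv\rho=\rho$. Up to sign, the operator is
\begin{align*}
&(1\otimes a_2\rho)(a_1\otimes b_2)(\rho b_1\otimes1)&&\text{if $b_1$ is even},\\
&(1\otimes a_2\rho)(a_1\otimes u)(\rho\otimes1)(b_1\otimes v)(1\otimes\rho b_2)&&\text{if $b_1$ is odd}.
\end{align*}
Each factor lies in $\mathcal A$, which proves the claim.

The generators of $\mathcal A$ are self-adjoint for the Poincar\'e pairing of $X\times X$, which is skew-symmetric on $V_1$. By Schur's lemma, every form on $V_1$ for which they are self-adjoint is a multiple of it.

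Suppose that a MFS exists. By Lemma \ref{lem:criterion}, each $I_k$ is an $\mathcal A$-submodule. The simple module $V_1$ embeds in some $I_k/I_{k-1}$. The metric $g_k$ is symmetric, so it vanishes on $V_1$. Then $g_k$ defines a surjection of $\mathcal A$-modules from $(I_k/I_{k-1})/V_1$ onto the dual of $V_1$, which is isomorphic to $V_1$. So $V_1$ is a subquotient of $V_0$. This is impossible, since $V_0$ is simple of a different dimension.
\end{proof}

\subsection{Infinite chains of rational curves}
Suppose that $H$ has a filtration, and nondegenerate bilinear forms on its graded quotients, which satisfy condition (i) of Definition \ref{def:MFS}. Then, for Gromov--Witten operators $\Theta_1,\dots,\Theta_l$ with insertions in $H$,
\begin{equation}\label{eq:trace}
\mathrm{tr}_H(\Theta_1\cdots\Theta_l)=\mathrm{tr}_H(\Theta_l\cdots\Theta_1).
\end{equation}
Indeed, the two products are adjoint on each graded quotient. We construct varieties for which eq.\eqref{eq:trace} fails.

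\begin{proposition}\label{prop:monodromy}
Let $T$ be a smooth connected quasi-affine variety with an automorphism $\mu$. There are a smooth connected variety $Y$ with proper evaluation maps, a sign $\kappa$, and a product of Gromov--Witten operators whose insertions are algebraic classes, with the following property. For each $e$, the traces of this product and of the reversed product on $H^{\even}(Y)_{[e]}$ are $\kappa$ times the traces of $\mu^*$ and $(\mu^*)^{-1}$ on $H^{\even}(T)_{[e]}$.
\end{proposition}
\begin{proof}
\emph{Step 1. A variety with few curves.}
Let $\Gamma=\bigcup_{i\in\Z/3}\Gamma_i$ be a triangle of lines in $\PP^2$. Let $Z\to\Gamma$ be the \'etale locally trivial bundle with fiber $T$ and monodromy $\mu$. It exists and is quasi-affine over $\Gamma$, by descent \cite[VIII, 7.9]{SGA1}. Its components are $Z_i=\Gamma_i\times T$, and $Q_i=Z_i\cap Z_{i+1}$ is isomorphic to $T$. The pull-back of $\cO_\Gamma(1)$ is ample. Using a power of it, embed $Z$ as a closed subscheme of an open set $W_0\subset\PP^N$. All the curves $\Gamma_i\times\{t\}$ have the same degree.

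We use a variant of Jouanolou's device \cite{Jouanolou}. Write $Z$ as the zero scheme of a section $s$ of $\cO(a)^{\oplus r}$ on $W_0$, and choose a surjection $\psi:\cO(-1)^{\oplus r'}\to\cO(a)^{\oplus r}$. Let $W=\psi^{-1}(s)$, a subvariety of the total space of $\cO(-1)^{\oplus r'}$. It is an affine space bundle over $W_0$. The tautological section $\nu$ of $\cO(-1)^{\oplus r'}$ on $W$ has zero scheme $Z$, and it vanishes on every complete curve. So the only irreducible complete curves in $W$ are the $\Gamma_i\times\{t\}$.

Let $c_0$ be the codimension of $Z$ in $W$. Taking $r'$ large, we may assume $c_0\geq3$. On $\Gamma_i\times\{t\}$, the derivative of $\nu$ maps the normal bundle of $Z_i$ to $\cO(-1)^{\oplus r'}$, injectively away from the nodes. So this normal bundle is a sum of line bundles of negative degree. Its degree $-c$ does not depend on $i$, because $c_1(W)$ is a multiple of the hyperplane class. We have $c\ge c_0$.

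Put $W'=W\times\A^{c-c_0}$ and identify $Z$ with $Z\times\{0\}$. On $\Gamma_i\times\{t\}$, the normal bundle of $Z_i$ in $W'$ has rank $c$, degree $-c$, and no summand of positive degree.

\emph{Step 2. The variety $Y$.}
Let $W''$ be the blow-up of $W'$ along the $Q_i$. The strict transforms of the $Z_i$ are disjoint and isomorphic to $Z_i$. On $\Gamma_i\times\{t\}$, their normal bundles $\mathcal N$ have rank $c$, degree $-3c$, and only summands of negative degree. Let $Y$ be the blow-up of $W''$ along these strict transforms, with exceptional divisors $S_i$. The fibers of $S_i\to T$ are the scrolls $\PP(\mathcal N)$ over $\PP^1$. Let $P_i\subset Y$ be the preimage of $Q_i$. The fibers of $P_i\to Q_i$ are blow-ups of $\PP^c$ at two points.

A connected complete curve of bounded degree in $W'$ is a union of boundedly many curves $\Gamma_i\times\{t\}\times\{x\}$. The maps $Z_i\to T$ are proper. So all such curves which meet a given compact set lie in a larger compact set. The same then holds in $Y$, and $Y$ has proper evaluation maps.

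Let $u_i:H^*(Q_i)\to H^*(Y)$ be pull-back to $P_i$ followed by the Gysin map. Let $v_i:H^*(Y)\to H^*(Q_i)$ be restriction to $P_i$ followed by integration along the fibers.

\emph{Step 3. Lines in $P_i$.}
Let $\ell_i$ be the degree of a general line in a fiber of $P_i\to Q_i$. A stable map of this degree is contracted in $W'$ and has negative intersection with $P_i$. So it lies in such a fiber. The virtual dimension of $\Mbar_{0,2}(Y,\ell_i)$ is $\dim T+2c$, which is the dimension of $P_i\times_{Q_i}P_i$. Over a general point of this variety there is exactly one stable map, and it is unobstructed. Hence
\[
\Theta_{\ell_i}=u_iv_i .
\]

\emph{Step 4. Sections of the scrolls.}
Let $\beta_i$ be the degree of the homology class of a fiber of $S_i\to T$ which has degree $1$ over $\Gamma_i$ and satisfies $S_i\cdot\beta_i=-3$. Then $P_{i-1}\cdot\beta_i=P_i\cdot\beta_i=1$ and $P_{i+1}\cdot\beta_i=0$.

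A stable map of degree $\beta_i$ has exactly one component which is not contracted in $W'$. It maps isomorphically onto some $\Gamma_j\times\{t\}\times\{x\}$. Its intersection number with $P_l$ is $1$ if $x=0$ and $l\in\{j-1,j\}$, and is $0$ otherwise. Any other component has nonpositive intersection with all $P_l$, and these numbers all vanish only if it is contracted in $W''$. It follows that $j=i$, that $x=0$, and that the stable map lies in a fiber of $S_i\to T$.

The line bundle $\cO(S_i)$ is negative on these fibers. So the virtual class of $\Mbar_{0,2}(Y,\beta_i)$ is that of $\Mbar_{0,2}(S_i,\beta_i)$, capped with the Euler class of the bundle formed by the spaces $H^1$ of $\cO(S_i)$ on the curves. Its dimension is $\dim T+c-1$, since $c_1(Y)\cdot\beta_i=(2-3c)+3(c-1)=-1$.

Let $G_i=\Theta_{\beta_i}\,\Theta_0(S_i^{c-3})$, and let $G'_i$ be the product in the opposite order. Identify $Q_{i-1}$ and $Q_i$ with $T$ by means of $Z_i=\Gamma_i\times T$. By the projection formula, both $v_iG_iu_{i-1}$ and $v_{i-1}G_i'u_i$ are multiplication by the push-forward to $T$ of
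\[
ev_1^*(P_{i-1}\,S_i^{c-3})\cup ev_2^*P_i\cap[\Mbar_{0,2}(Y,\beta_i)]^{\vir}.
\]
By the dimension count, this push-forward is a number $\kappa$. It is a Gromov--Witten invariant of one scroll $\PP(\mathcal N)$, twisted by the tautological line bundle.

To compute $\kappa$, deform $\mathcal N$ to $\cO(-3)^{\oplus c}$ through negative bundles. The scroll becomes $\PP^1\times\PP^{c-1}$, the line bundle becomes $\cO(-3,-1)$, and the curves are the $\PP^1\times\{\mathrm{pt}\}$. The obstruction bundle on $\PP^{c-1}$ is $H^1(\PP^1,\cO(-3))\otimes\cO(-1)$. Writing $\zeta$ for the hyperplane class, we get
\[
\kappa=\int_{\PP^{c-1}}(-\zeta)^{c-3}(-\zeta)^2=(-1)^{c-1}.
\]

\emph{Step 5. The traces.}
Consider the product $\Theta_{\ell_3}G_3\Theta_{\ell_2}G_2\Theta_{\ell_1}G_1$. All the maps $u_i,v_i,G_i,G_i'$ preserve $e$ and the parity of the degree. So its trace on $H^{\even}(Y)_{[e]}$ is the trace of
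\[
(v_3G_3u_2)(v_2G_2u_1)(v_1G_1u_3)
\]
on $H^{\even}(Q_3)_{[e]}$. By Step 4, this operator is $\kappa^3=\kappa$ times the monodromy around $\Gamma$. The reversed product gives $(v_3G'_1u_1)(v_1G_2'u_2)(v_2G_3'u_3)$, which is $\kappa$ times the inverse monodromy. Exchanging the two products if necessary, we obtain the claim.
\end{proof}

\begin{theorem}\label{thm:chain}
For each of the three spaces $H$ in \eqref{eq:three}, there is a smooth variety with proper evaluation maps which has no formal MFS on $H$. This remains true if the $g_k$ are allowed to be arbitrary nondegenerate bilinear forms.
\end{theorem}
\begin{proof}
By eq.\eqref{eq:trace} and Proposition \ref{prop:monodromy}, it suffices to find $(T,\mu)$ such that $\mu^*$ and its inverse have different traces on the corresponding subspace of $H^{\even}(T)$.

For $H^+$ and $H^{\even}$, take $T=(\C^*)^3$, and let $\mu\in SL_3(\Z)$ have characteristic polynomial $x^3-x-1$ on $H^1(T)$. All weights are even. The traces of $\mu^*$ and its inverse on $H^{\even}(T)=\C\oplus\Lambda^2H^1(T)$ are $0$ and $1$.

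For $H^{\even}_{\pure}$, let $\Sigma$ be an elliptic curve, and put $\mu(x,y)=(y,x+y)$ on $\Sigma^2$. Let $L_1,L_2,L_3$ be the pull-backs of $\cO_\Sigma([0])$ by $x$, $y$ and $x+y$. Let $T_0\to\Sigma^2$ be the associated $(\C^*)^3$-torsor. It is quasi-affine, because the ample bundle $L_1L_2$ becomes trivial on it. By the theorem of the cube, $\mu^*$ sends $(L_1,L_2,L_3)$ to $(L_2,L_3,L_1^{-1}L_2^2L_3^2)$. So $\mu$ lifts to an automorphism of $T_0$.

The variety $T_0$ is the complement of three hyperplane subbundles in the total space of $L_1\oplus L_2\oplus L_3$. Hence $H_{\pure}(T_0)$ is the quotient of $H^*(\Sigma^2)$ by the ideal generated by the $c_1(L_i)$. It vanishes in degrees $3$ and $4$ by hard Lefschetz. Write $H^1(\Sigma^2)=V\otimes H^1(\Sigma)$, where $\mu^*$ has trace $1$ and determinant $-1$ on $V=\C^2$. Then
\[
H_{\pure}(T_0)=\C\ \oplus\ \big(V\otimes H^1(\Sigma)\big)\ \oplus\ \big(\Lambda^2V\otimes\mathrm{Sym}^2H^1(\Sigma)\big).
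\]
The traces of $\mu^*$ on the three summands are $1,2,-3$, and those of its inverse are $1,-2,-3$.

Take $T=T_0\times(\Sigma\setminus\{0\})$, with $\mu$ acting trivially on the second factor. The cohomology of that factor is pure, with Betti numbers $1,2$. So the two traces on $H^{\even}_{\pure}(T)$ are $2$ and $-6$.
\end{proof}

\begin{remark}[on the hypothesis of Theorem \ref{thm:main}]
In these examples, chains of rational curves wind around $\Gamma$ without closing up. Theorem \ref{thm:chain} shows that admissibility cannot be weakened to properness of the evaluation maps. We do not claim that it is necessary for an individual variety. We do not know whether it suffices to assume that, for each $d$, the curves of degree at most $d$ among the rational curves generate a proper equivalence relation.
\end{remark}

\end{document}
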